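\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the vanishing theorem for $H^{11}(\Mb_{g,n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canning, Larson, and Payne that $H^{11}(\Mb_{g,n})$ is nonzero exactly when $g=1$ and $n\geq 11$. The same argument proves the vanishing of odd cohomology in lower degrees. It uses no Chow rings, point counts, symmetric group representations, or graph complexes. The base cases in genus $2$ through $5$ follow from one degree estimate, and the vanishing in all genera $g\geq 2$ is reduced to the unirationality of $\Mb_{2,n}$ for $n\leq 11$.
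\end{abstract}

\maketitle

\section{Introduction}

Since $\Mb_{g,n}$ is smooth and proper over $\zz$, its cohomology in low degrees is expected to be governed by the short list of level one automorphic forms of small weight \cite{ChenevierLannes}. There should be no odd cohomology below degree $11$, and the cusp form $\Delta$ should account for everything in degree $11$. The first expectation was proved by Arbarello and Cornalba in degrees $1$, $3$, and $5$ \cite{AC}, and by Bergstr\"om, Faber, and Payne in degrees $7$ and $9$ \cite{BFP}. In degree $11$, Canning, Larson, and Payne determined exactly which groups vanish.

\begin{thm}[{\cite[Theorem 1.1]{CLP}}]\label{main}
Let $2g-2+n>0$. If $g=1$ and $n\geq 11$, then $H^{11}(\Mb_{g,n})\neq 0$. In all other cases, $H^{11}(\Mb_{g,n})=0$.
\end{thm}

The proof in \cite{CLP} has two stages. The first is an induction over the boundary. It relies on the main theorem of \cite{BFP}, proved by counting points, and on the theorem of Canning and Larson that the Chow and cohomology rings of $\Mb_{g,n}$ are tautological for small $g$ and $n$ \cite{CL}. The latter theorem can also replace the point counts \cite[Remark 4.4]{Larson}. The second stage identifies $H^{11,0}(\Mb_{1,n})$ with a Specht module and computes its restrictions to boundary divisors. These formulas are then used to show, graph by graph, that a differential in the weight spectral sequence is injective. See \cite{Larson,Payne} for recent surveys.

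Here we prove Theorem~\ref{main} without assuming any of these results, and we recover the vanishing in odd degrees at most $9$ on the way (Proposition~\ref{generation}). We quote only standard mixed Hodge theory, the Eichler--Shimura isomorphism, the classical geometry of curves of genus at most $5$, and the vanishing of the top cohomology of mapping class groups \cite{Harer,CFP,MSS}. The earlier proof depends on these as well.

\subsection{Methods}
We run the Arbarello--Cornalba induction in homology. It shows that $H_{11}(\Mb_{g,n})$ is spanned by the images of $H_{11}(\Mb_{1,11})$ under maps that attach a \emph{fixed} curve to a varying curve of genus $1$. The fixed curve can be degenerated without changing the map on homology. When $g\geq 2$, a suitable degeneration makes the map factor through $\Mb_{2,m}$ with $m\leq 11$ (Lemma~\ref{factor}). That space has no holomorphic $11$-forms, so the map is zero. This replaces the second stage of \cite{CLP}.

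For the base cases, the induction needs only the lowest weight part of the odd cohomology of the open spaces $\M_{g,n}$, and only when $2g-2+n\leq 11$. Every curve of genus $2\leq g\leq 5$ has a classical model whose normal bundle is a sum of line bundles of degree at least $12$. Because $12>2g-2+n$, the marked points always impose independent conditions on the equations of the curve, and the required vanishing follows formally.

Several of the ideas are borrowed. The formulation of the induction through lowest weight cohomology is that of \cite{CLP24}, and the use of \cite{CFP,MSS} to remove base cases comes from \cite{BFP}. The genus $1$ calculation goes back to Deligne \cite{DeligneForms}; we follow an argument of Petersen recorded in \cite[Section 2]{CLP} and \cite[Section 2]{CLP24}. Realizing strata of pointed curves as open substacks of bundles is the method of \cite{CL}, and Proposition~\ref{lowgenus}(a) also follows from that paper and \cite[Lemma 4.3]{CLP24}. The absence of holomorphic forms is used in \cite{CLP} for the two spaces $\Mb_{2,10}$ and $\Mb_{2,11}$. What we add is the reduction in Lemma~\ref{factor} and the direct, uniform treatment of the base cases.

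\subsection{Structure of the paper}
Sections~\ref{sec:one} and \ref{sec:low} treat the base cases in genus $1$ and in genus $2$ through $5$. Section~\ref{sec:induction} contains the induction. In Section~\ref{sec:reduction}, we reduce to genus $2$ and prove Theorem~\ref{main}.

\subsection{Notations and conventions}
We work over $\cc$, with rational coefficients. The $\ell$-adic form of Theorem~\ref{main} is equivalent, by the comparison theorem.

A \emph{smooth stack} means a quotient $[Y/G]$ of a smooth variety by a linear algebraic group. Its cohomology is $H^*_G(Y)$. In any bounded range of degrees this is the cohomology of a smooth finite-dimensional approximation to the Borel construction \cite{EG}, so the usual mixed Hodge theory \cite{HodgeIII} applies. In particular, if $X$ is a smooth stack, then $H^k(X)$ has weights at least $k$. We put
\[
P^k(X):=W_kH^k(X),
\]
and we say that $X$ is \emph{even} if $P^k(X)=0$ for all odd $k$.

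For a smooth closed substack $Z\subset X$ of codimension $c$, the Gysin sequence gives an exact sequence
\begin{equation}\label{gysin}
P^{k-2c}(Z)(-c)\longrightarrow P^k(X)\longrightarrow P^k(X\smallsetminus Z)\longrightarrow 0,
\end{equation}
since the next term $H^{k+1-2c}(Z)(-c)$ has weights greater than $k$. An arbitrary closed substack can be removed one smooth stratum at a time. We therefore have two rules.
\begin{itemize}
\item[(E1)] An open substack of an even stack is even.
\item[(E2)] If $Z\subset X$ is smooth and closed, and $Z$ and $X\smallsetminus Z$ are even, then $X$ is even.
\end{itemize}

\section{Genus $1$}\label{sec:one}

Let $\pi\colon\E\to\M_{1,1}$ be the universal elliptic curve, and let $\vv=R^1\pi_*\qq$. The Eichler--Shimura isomorphism, in its Hodge-theoretic form \cite[Section 12]{Zucker}, says that
\[
W_{m+1}H^1(\M_{1,1},\Sym^m\vv)
\]
has only the Hodge types $(m+1,0)$ and $(0,m+1)$, and that its $(m+1,0)$ part is the space of cusp forms of weight $m+2$ for $\SL_2(\zz)$. This group is therefore zero for $m<10$. For $m=10$, it is a two-dimensional Hodge structure $\mathsf{S}_{12}$ with types $(11,0)$ and $(0,11)$.

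\begin{prop}\label{genusone}
The stack $\M_{1,n}$ is even for $n\leq 10$, and $P^{11}(\M_{1,11})\cong\mathsf{S}_{12}$.
\end{prop}

\begin{proof}
Let $f\colon\E^{r}\to\M_{1,1}$ be the $r$-fold fiber power, and let $k$ be odd. The Leray spectral sequence of $f$ respects mixed Hodge structures \cite{Saito}. It has only two columns, because $\SL_2(\zz)$ is virtually free. Also, $R^kf_*\qq$ has no nonzero global sections, because $-1\in\SL_2(\zz)$ acts on it by $-1$. Hence
\[
H^k(\E^r)=H^1(\M_{1,1},R^{k-1}f_*\qq).
\]
By the K\"unneth formula and the Clebsch--Gordan rule, $R^{k-1}f_*\qq$ is a sum of local systems $\Sym^m\vv(-j)$ with $m+2j=k-1$ and $m\leq r$. Moreover, $\Sym^r\vv$ occurs exactly once in $R^rf_*\qq$. Eichler--Shimura now shows that $\E^r$ is even for $r\leq 9$ and that $P^{11}(\E^{10})\cong\mathsf{S}_{12}$.

The stack $\M_{1,n}$ is open in $\E^{n-1}$, so the first assertion follows from (E1). The complement of $\M_{1,11}$ in $\E^{10}$ is a union of divisors isomorphic to $\E^9$. Remove them one at a time. Each step removes an open substack of $\E^9$, which is even, so by \eqref{gysin} it does not change $P^{11}$.
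\end{proof}

\section{Genus $2$ through $5$}\label{sec:low}

In this section, we prove the following two statements by a single construction. The second is well known; these spaces are in fact rational \cite{CF}.

\begin{prop}\label{lowgenus}
\leavevmode
\begin{itemize}
\item[(a)] If $2\leq g\leq 5$ and $2g-2+n\leq 11$, then $\M_{g,n}$ is even.
\item[(b)] If $n\leq 11$, then $\M_{2,n}$ is unirational.
\end{itemize}
\end{prop}

\subsection{Curves as zero loci}
For $2\leq g\leq 5$, we divide $\M_g$ into the strata $\cZ$ listed in the table below. The hyperelliptic locus is a smooth closed substack of $\M_g$ \cite[Chapter XI]{ACG}. In genus $5$, the trigonal locus is a smooth closed substack of its complement \cite{BV}. The remaining strata are open.

To each stratum we assign a variety $X$ and a vector bundle $E$ of rank $\dim X-1$. On the Hirzebruch surface $\ff_e$, we write $\sigma$ for the section with $\sigma^2=-e$ and $F$ for a fiber.

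\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Stratum $\cZ$ & $X$ & $E$ & Degrees on the curve\\
\hline
hyperelliptic & $\ff_{g+1}$ & $\cO(2\sigma+(2g+2)F)$ & $4g+4$\\
$g=5$, trigonal & $\ff_1$ & $\cO(3\sigma+5F)$ & $21$\\
$g=3$, all others & $\pp^2$ & $\cO(4)$ & $16$\\
$g=4$, all others & $\pp^3$ & $\cO(2)\oplus\cO(3)$ & $12,\ 18$\\
$g=5$, all others & $\pp^4$ & $\cO(2)^{\oplus 3}$ & $16,\ 16,\ 16$\\
\hline
\end{tabular}
\end{center}

\medskip

Fix a row. Let $U\subset H^0(X,E)$ be the open set of sections that vanish transversally, and let $C_s$ be the zero locus of $s\in U$. The last column gives the degrees of the summands of $E|_{C_s}$. All of them are at least $12$. Furthermore, the restriction map
\begin{equation}\label{restriction}
H^0(X,E)\longrightarrow H^0(C_s,E|_{C_s})
\end{equation}
is surjective. In the first two rows this holds because $H^1(X,\cO_X)=0$, and in the others because smooth complete intersections are projectively normal.

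Let $G$ be the group of pairs consisting of an automorphism of $X$ and a lift of it to $E$. It is an extension of $\Aut(X)$ by $\Aut(E)$. Both are connected linear algebraic groups, so $G$ is too.

\begin{lem}\label{presentation}
The map $s\mapsto C_s$ induces an isomorphism $[U/G]\cong\cZ$.
\end{lem}

\begin{proof}
We first recall why the $C_s$ are exactly the curves in $\cZ$, and why every isomorphism $C_s\to C_t$ extends uniquely to an automorphism of $X$.

In the first row, $X\smallsetminus\sigma$ is the total space of $\cO_{\pp^1}(g+1)$. The $C_s$ are the smooth curves $y^2+h(x)y=f(x)$ in it, where $h$ and $f$ are binary forms of degrees $g+1$ and $2g+2$. These are the hyperelliptic curves of genus $g$. The double cover $\rho\colon C_s\to\pp^1$ is unique up to automorphisms of $\pp^1$, and $C_s\subset X$ is the tautological embedding in the projectivization of $\rho_*\cO_{C_s}$. So isomorphisms extend. An automorphism of $X$ fixing $C_s$ pointwise fixes three points of a general fiber, two on $C_s$ and one on $\sigma$, and hence is the identity.

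In the second row, the adjoint system $|K_X+C_s|=|\sigma+2F|$ embeds $X$ as a cubic scroll in $\pp^4$ and embeds $C_s$ canonically. The ruling shows that $C_s$ is trigonal. Conversely, for any trigonal canonical curve of genus $5$, the quadrics containing it cut out a smooth cubic scroll, on which the curve has class $3\sigma+5F$; see \cite[Chapter III]{ACGH} and \cite[Section 6]{Schreyer}. In the last three rows, the $C_s$ are the canonical models of the curves in $\cZ$, by adjunction and the theorems of Noether and Petri \cite[Chapter III]{ACGH}. An isomorphism of canonical curves extends uniquely to a projective transformation. In the second row, this transformation preserves the scroll, and every automorphism of the scroll is projective. This proves the claim in all rows.

Next, two sections in $U$ with the same zero locus differ by a unique automorphism of $E$. This automorphism is a scalar when $E$ is a line bundle, and otherwise is a change of minimal generators of the homogeneous ideal. Thus $[U/G]\to\cZ$ is an equivalence on groupoids of $\cc$-points. It is then a representable, birational, and bijective morphism of smooth irreducible Deligne--Mumford stacks. By Zariski's main theorem, it is an isomorphism.
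\end{proof}

\subsection{Adding marked points}
Let $U_n$ be the variety of tuples $(s,p_1,\dots,p_n)$, where $s\in U$ and the $p_i$ are distinct points of $C_s$. By Lemma~\ref{presentation}, $[U_n/G]$ is the preimage of $\cZ$ in $\M_{g,n}$.

Let $B\subset X^n$ be the open set of tuples of distinct points at which the evaluation map
\[
H^0(X,E)\longrightarrow E|_{p_1}\oplus\dots\oplus E|_{p_n}
\]
is surjective. The kernels of these maps form a $G$-equivariant vector bundle $K\to B$. Let $U_n^\circ\subset U_n$ be the preimage of $B$. It is also an open subset of $K$, namely the one where $s\in U$.

\begin{proof}[Proof of Proposition~\ref{lowgenus}]
(a) Let $(s,p_1,\dots,p_n)\in U_n$, and let $L$ be one of the line bundle summands of $E|_{C_s}$. Then
\[
\deg L(-p_1-\dots-p_n)\geq 12-n>2g-2.
\]
So $H^1(C_s,L(-p_1-\dots-p_n))=0$, and $H^0(C_s,L)$ surjects onto $\bigoplus_i L|_{p_i}$. Together with \eqref{restriction}, this shows that $U_n=U_n^\circ$.

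Since $G$ is a connected linear algebraic group, $BG$ is simply connected and has no odd rational cohomology. The variety $X^n$ has no odd cohomology either. By the Serre spectral sequence, the same is true of $[X^n/G]$. Hence its open substack $[B/G]$ is even, by (E1). So is $[K/G]$, by homotopy invariance, and so is the open substack $[U_n/G]\subset[K/G]$.

The preimage of every stratum is therefore even. Starting from the open stratum, we add the trigonal stratum and then the hyperelliptic stratum, where present. By (E2), $\M_{g,n}$ is even.

(b) For $g=2$, we have $\cZ=\M_2$, and $E|_{C_s}$ is a line bundle of degree $12$. It has $11$ independent sections, so $n\leq 11$ general points of $C_s$ impose independent conditions on them. By \eqref{restriction}, $U_n^\circ$ is nonempty. It is rational, being open in $K$. Its image in the irreducible stack $\M_{2,n}=[U_n/G]$ is open and therefore dense.
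\end{proof}

\section{The Arbarello--Cornalba induction in homology}\label{sec:induction}

For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let
\[
\xi_\Gamma\colon\Mb_\Gamma=\prod_w\Mb_{g_w,n_w}\longrightarrow\Mb_{g,n}
\]
be the gluing map. Here $g_w$ is the genus of the vertex $w$, and $n_w$ is the number of half-edges at $w$, including legs. Put $d=3g-3+n$.

\subsection{Pushing forward from the boundary}
The spaces $\Mb_\Gamma$ for graphs with one edge are smooth and proper, and their images cover the boundary. By \cite[Corollaire 8.2.8]{HodgeIII} and \eqref{gysin}, there is an exact sequence
\begin{equation}\label{boundary}
\bigoplus_{\Gamma\text{ with one edge}}H_k(\Mb_\Gamma)\longrightarrow H_k(\Mb_{g,n})\longrightarrow P^{2d-k}(\M_{g,n})\longrightarrow 0.
\end{equation}
The second map is Poincar\'e duality followed by restriction, and we suppress the Tate twist. Compare the dual statement in \cite[Lemma 2.6]{AC}.

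We use two vanishing theorems for mapping class groups. Harer's theorem \cite[Theorem 4.1]{Harer} gives
\begin{equation}\label{harer}
H^j(\M_{g,n})=0\qquad\text{for $g\geq1$ and $j>4g-4+n$.}
\end{equation}
Church, Farb, and Putman \cite[Theorem 1]{CFP}, and independently Morita, Sakasai, and Suzuki \cite{MSS}, proved that
\begin{equation}\label{top}
H^{4g-5}(\M_g)=H^{4g-3}(\M_{g,1})=0\qquad\text{for $g\geq 2$.}
\end{equation}

\begin{lem}\label{interior}
If $k\leq 11$ is odd and $(g,n,k)\neq(1,11,11)$, then $P^{2d-k}(\M_{g,n})=0$.
\end{lem}

\begin{proof}
The space $\M_{0,n}$ is open in an affine space, so it is even. Suppose $g\geq 1$. If $k<2g-2+n$, then $2d-k>4g-4+n$, and \eqref{harer} applies. We may therefore assume that $2g-2+n\leq k\leq 11$, and in particular that $g\leq 6$.

If $g=1$, then $n\leq 10$, and we use Proposition~\ref{genusone}. If $2\leq g\leq 5$, we use Proposition~\ref{lowgenus}(a). If $g=6$, then $k=11$ and $n\leq 1$. The groups in question lie in $H^{19}(\M_6)$ and $H^{21}(\M_{6,1})$, which vanish by \eqref{top}.
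\end{proof}

\subsection{Generators in degree $11$}
Choose a vertex $v$ of a stable graph $\Gamma$, a numbering of its half-edges, and a curve $C_w\in\Mb_{g_w,n_w}$ for each vertex $w\neq v$. Then $\xi_\Gamma$ restricts to a finite morphism
\[
\Mb_{g_v,n_v}\longrightarrow\Mb_{g,n},
\]
which we call an \emph{attaching map}. The identity is an attaching map, and so is any composition of attaching maps. Because each $\Mb_{g_w,n_w}$ is connected, the induced map on homology does not depend on the curves $C_w$.

\begin{prop}\label{generation}
For all $g$ and $n$, the group $H_k(\Mb_{g,n})$ vanishes for odd $k\leq 9$. The group $H_{11}(\Mb_{g,n})$ is spanned by the images of $H_{11}(\Mb_{1,11})$ under attaching maps.
\end{prop}

\begin{proof}
We prove both statements together, by induction on $d$. Let $k\leq 11$ be odd. If $(g,n,k)=(1,11,11)$, we use the identity map. Otherwise, \eqref{boundary} and Lemma~\ref{interior} show that $H_k(\Mb_{g,n})$ is spanned by the images of the groups $H_k(\Mb_\Gamma)$, where $\Gamma$ has one edge. Every factor of $\Mb_\Gamma$ has dimension less than $d$.

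If the edge is a loop, then $\xi_\Gamma$ is an attaching map, and we apply the inductive hypothesis to $\Mb_{g-1,n+2}$. If not, $H_k(\Mb_\Gamma)$ is spanned by products $\alpha\times\beta$ of classes on the two factors. One of these, say $\alpha$, has odd degree. By induction, $\alpha$ is zero unless it has degree $11$, in which case it is a sum of classes coming from $\Mb_{1,11}$ by attaching maps. In that case $k=11$ and $\beta$ is a multiple of the class of a point. So $\xi_{\Gamma*}(\alpha\times\beta)$ is a multiple of the image of $\alpha$ under an attaching map.
\end{proof}

\begin{cor}\label{small}
We have $H^{11}(\Mb_{g,n})=0$ if $g=0$, or if $g=1$ and $n\leq 10$. Moreover, $H^{11}(\Mb_{1,11})\cong\mathsf{S}_{12}$.
\end{cor}

\begin{proof}
An attaching map lowers neither the genus nor the dimension. So there are no attaching maps from $\Mb_{1,11}$ to the spaces in the first assertion. By Proposition~\ref{generation}, these spaces have no odd homology in degrees at most $11$.

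For $(g,n,k)=(1,11,11)$, each $\Mb_\Gamma$ in \eqref{boundary} is a product of such spaces, so the first term vanishes. Restriction thus identifies $H^{11}(\Mb_{1,11})$ with $P^{11}(\M_{1,11})$, which is $\mathsf{S}_{12}$ by Proposition~\ref{genusone}.
\end{proof}

\section{A reduction to genus $2$}\label{sec:reduction}

\subsection{Degenerating the attached curve}
We now use the freedom to move the curves $C_w$.

\begin{lem}\label{factor}
Let $a\colon\Mb_{1,11}\to\Mb_{g,n}$ be an attaching map, with $g\geq 2$. For some $m\leq 11$, there are attaching maps
\[
\Mb_{1,11}\xrightarrow{\ b\ }\Mb_{2,m}\xrightarrow{\ c\ }\Mb_{g,n}
\]
such that $a_*=c_*b_*$ on homology.
\end{lem}

\begin{proof}
Let $a$ be given by $\Gamma$, $v$, and curves $C_w$. Contracting the edges not incident to $v$, and gluing the $C_w$ accordingly, does not change $a$. So we may assume that every edge is incident to $v$. If there are $\ell$ loops at $v$ and $e_w$ edges from $v$ to $w$, then
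\[
g=1+\ell+\sum_{w\neq v}(g_w+e_w-1).
\]
Since $g\geq 2$, one of the three cases below occurs. In each, we degenerate at most one $C_w$, which refines $\Gamma$ without changing $a_*$. We then exhibit a connected subgraph of genus $2$ that contains $v$ and has $m\leq 11$ remaining half-edges. Gluing along the edges of this subgraph defines $b$, and gluing along all other edges defines $c$.

\smallskip
\emph{Case 1: $\ell\geq 1$.} Take $v$ and one loop. Then $m=9$.

\smallskip
\emph{Case 2: $e_w\geq 2$ for some $w$.} Choose two edges from $v$ to $w$. Unless $(g_w,n_w)=(0,3)$, move $C_w$ into the image of $\Mb_{0,3}\times\Mb_{g_w,n_w-1}$, with both chosen edges ending on the first factor. Either way, $v$ is now joined by two edges to a trivalent vertex of genus $0$. These two vertices and two edges form a subgraph of genus $2$ with $m=11+3-4=10$.

\smallskip
\emph{Case 3: $g_w\geq 1$ for some $w\neq v$.} Choose an edge from $v$ to $w$. Unless $(g_w,n_w)$ is $(1,1)$ or $(1,2)$, move $C_w$ into the image of $\Mb_{1,2}\times\Mb_{g_w-1,n_w}$, with the chosen edge ending on the first factor. Either way, $v$ is now joined to a vertex of genus $1$ with at most two half-edges. These two vertices and the chosen edge form a subgraph of genus $2$ with $m\leq 11+2-2=11$.
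\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Corollary~\ref{small} settles the cases $g=0$ and $g=1$, $n\leq 11$. For $n>11$, the forgetful map $\Mb_{1,n}\to\Mb_{1,11}$ has a section. Pullback along the forgetful map is therefore injective, and $H^{11}(\Mb_{1,n})\neq 0$.

Now let $g\geq 2$. By Proposition~\ref{generation} and Lemma~\ref{factor}, it is enough to show that every morphism $b\colon\Mb_{1,11}\to\Mb_{2,m}$ with $m\leq 11$ is zero on $H_{11}$. Consider the dual map
\[
b^*\colon H^{11}(\Mb_{2,m})\longrightarrow H^{11}(\Mb_{1,11}),
\]
which is a morphism of Hodge structures. By Corollary~\ref{small}, its target has only the types $(11,0)$ and $(0,11)$. By Proposition~\ref{lowgenus}(b), $\Mb_{2,m}$ is unirational, so it has no nonzero holomorphic $11$-form, and neither type occurs in the source. Hence $b^*=0$. We conclude that $H_{11}(\Mb_{g,n})=0$, and therefore $H^{11}(\Mb_{g,n})=0$. \qed

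\end{document}
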